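\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\ot{\otimes}
\def\la{\lambda}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\D{\mathbf D}
\def\sV{\mathsf V}
\def\sL{\mathsf L}
\def\sA{\mathsf A}
\def\cS{\mathcal S}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cE{\mathcal E}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\End{\operatorname{End}}
\def\sgn{\operatorname{sgn}}
\def\Proof{\noindent{\bf Proof}\hspace*{5mm}}
\def\qed{\hfill$\square$\medskip}

\title{Quantum line bundles\\ and K-theory of quantum orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An even Hecke symmetry $R$ of rank $p$ gives rise to a family of quantum
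orbits, the central reductions of its reflection equation algebra. The
Cayley-Hamilton identity produces projective modules over them, called
quantum line bundles. We compute the algebraic K-theory of a generic
quantum orbit for every such $R$, quasiclassical or not, with $q$ not a
root of unity. No covariance of the modules is assumed. The group $K_0$
is the splitting ring of the Poincar\'e polynomial of $R$, it has a basis
of $p!$ explicit line bundles, and $K_j=K_0\ot K_j(\C)$. For very general
eigenvalues we prove that every non-zero finitely generated projective
module has a totally positive class, and we find all rank functions. The
extremal ranks of line bundles are algebraic units, irrational in
general, and the splitting field of the Poincar\'e polynomial is a Morita
invariant of the orbit.
\end{abstract}

\section{Introduction}

Consider the variety of complex $p\times p$ matrices with prescribed
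pairwise distinct eigenvalues $\mu_1,\dots,\mu_p$. The eigenspaces form
$p$ line bundles over it. Since this variety is an affine bundle over the
flag variety, their classes $x_1,\dots,x_p$ generate the Grothendieck
ring of all algebraic vector bundles, with the defining relations
\begin{equation}
(1+x_1t)\cdots(1+x_pt)=(1+t)^p. \label{classical}
\end{equation}

Gurevich and Saponov \cite{GS1} found a quantum version of these line
bundles. With an even Hecke symmetry $R$ of rank $p$ one associates the
reflection equation (RE) algebra, whose generating matrix $L$ obeys a
Cayley-Hamilton (CH) identity of degree $p$ with central coefficients.
Fixing the coefficients gives an algebra $A_\mu$, the {\em quantum
orbit}, and the spectral projectors of $L$ give projective
$A_\mu$-modules. The symmetry $R$ need not be a deformation of the flip.
For instance, the Poincar\'e polynomial $P_-(t)$ of its skewsymmetric
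algebra can be any product of factors $1+t$ and $1+mt+t^2$ with integers
$m\ge2$ \cite{G}. We call $R$ non-quasiclassical if
$P_-(t)\ne(1+t)^p$.

The goal announced in \cite{GS1} was a K-theory of quantum orbits which
deforms the classical one in the quasiclassical case and remains valid
in the non-quasiclassical one. In \cite{GS2} a ring was built out of the
line bundles by means of the quantum trace. That construction does not
tell whether there are projective modules unrelated to the line bundles,
nor which sums of line bundles are stably isomorphic.

Our first result (Theorem \ref{main}) answers both questions. For every
even Hecke symmetry, with $q$ not a root of unity, and all non-zero
$\mu_i$ with $\mu_i/\mu_j\notin q^{2\Z}$ for $i\ne j$, we have
\begin{equation}
K_0(A_\mu)=\Z[x_1,\dots,x_p]\Big/\Big(\prod_i(1+x_it)=P_-(t)\Big),
\label{answer}
\end{equation}
the monomials being the classes of the line bundles. Moreover,
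$K_j(A_\mu)=K_0(A_\mu)\ot K_j(\C)$ for all $j$. These are the K-groups of
{\em all} finitely generated projective modules. The covariant modules
form a category which depends only on $q$, $p$ and $\mu$, whereas
(\ref{answer}) involves the whole Poincar\'e polynomial.

Our second result (Theorem \ref{positive}) concerns the position of the
actual modules inside this group. The ring (\ref{answer}) has only real
characters. If $\mu$ is very general, then every character is strictly
positive on every non-zero module. Conversely, any class with this
property has a multiple which is a sum of line bundles. Thus a
non-quasiclassical orbit carries several notions of rank, and the
extremal ranks of a line bundle are algebraic units. It follows that the
line bundles are indecomposable and that the orbit remembers the
splitting field of $P_-(t)$. Other eigenvalues and roots of unity are
not treated here.

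Let us compare this with earlier work. For the regular minimal primitive
quotients of an enveloping algebra, Hodges \cite{Ho} identified $K_0$
with that of the flag variety (see \cite{Po} for the singular case). He
combined the Beilinson-Bernstein theorem with Quillen's theorem on
filtered rings \cite{Q}. We follow the same plan, describing the quantum
flag variety by equivariant modules as in \cite{BK}. The realization of
quantum orbits and their bundles on Verma modules is known for the
standard $R$, cf. \cite{JL,DM}, and the K-theory of covariant modules
over noetherian algebras was developed in \cite{LZ}. The closest
precedent of Theorem \ref{positive} is the computation by Sisodia and
Smith \cite{SS} of the ordered Grothendieck groups of non-noetherian
projective lines, where irrational ranks also occur.

The main obstacle in the non-quasiclassical case is that the algebras
have exponential growth. The noetherian hypothesis of Quillen's theorem
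is not available, and we do not know that the relevant graded algebras
are coherent. We use instead a uniform bound coming from an exceptional
collection. The d\'evissage which this bound allows is obtained by
adapting a method of Efimov \cite{E}.

Here is the plan. Section 2 fixes the notation and lists the results we
quote. In Section 3 we construct the line bundles. Section 4 deals with
the flag variety of a Hecke symmetry. The K-groups are computed in
Section 5, and the ranks in Section 6. The Appendix contains the
d\'evissage.

\section{Hecke symmetries and generic quantum orbits}

The ground field is $\C$, and $q\in\C^\times$ is not a root of unity. A
Hecke symmetry is an operator $R$ on $V\ot V$, $\dim V=n$, such that
$$
R_1R_2R_1=R_2R_1R_2,\qquad (R-q)(R+q^{-1})=0.
$$
We number the factors of $V^{\ot k}$ from right to left, and $R_j$ acts
on the factors $j$ and $j+1$. Let $P_\pm^{(k)}$ be the $q$-symmetrizer
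and $q$-skewsymmetrizer on $V^{\ot k}$, and let $d_k$ be the rank of
$P_-^{(k)}$. We assume $R$ to be {\em even of rank} $p$, that is, $d_p=1$
and $d_{p+1}=0$. Such a symmetry is closed \cite{G}, and by \cite{H1,Da}
\begin{equation}
P_-(t)=\sum_kd_kt^k=\prod_{i=1}^p(1+\xi_it)\quad
\text{with real }\xi_i>0.
\end{equation}

Let $e_k$ be the elementary symmetric polynomials. The {\em splitting
ring} of $P_-$ is
$$
\cS=\Z[x_1,\dots,x_p]/(e_k(x)-d_k,\ 1\le k\le p).
$$
The $x_i$ are invertible in $\cS$, their product being $1$. It is
classical that $\cS$ has the $\Z$-basis
$x^\la=x_1^{\la_1}\cdots x_p^{\la_p}$, where $\la$ runs over
$$
\Pi=\{\la\in\Z^p:\ 0\le\la_i\le p-i\}.
$$

The RE algebra $\mathcal L(R)$ is generated by the entries of an
$n\times n$ matrix $L=\|l^i_j\|$ with the relations
$R_1L_1R_1L_1=L_1R_1L_1R_1$. We regard $L$ as the endomorphism
$v_j\ot a\mapsto\sum v_i\ot l^i_ja$ of the right module
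$V\ot\mathcal L(R)$. By \cite{GPS} there are constants $\alpha_k$,
depending only on $q,p,k$, such that the elements
$\sigma_k=\alpha_k{\rm Tr}\,P_-^{(p)}(L_1R_1\cdots R_{k-1})^k$ are
central and
\begin{equation}
L^p-\sigma_1L^{p-1}+\dots+(-1)^p\sigma_p=0. \label{CH}
\end{equation}
The quantum orbit is the algebra
$$
A=A_\mu=\mathcal L(R)/(\sigma_k-e_k(\mu),\ 1\le k\le p).
$$
Throughout, $\mu$ is {\em generic}: $\mu_i\ne0$, and
$\mu_i/\mu_j\notin q^{2\Z}$ for $i\ne j$.

\begin{remark}{\rm
The two parameter algebra $\mathcal L_{q,\hbar}(R)$ of \cite{GS1} is
obtained from $\mathcal L(R)$ by the shift
$L\mapsto L+\hbar/(q-q^{-1})$. So its orbits are covered too, after the
same shift of the eigenvalues.}
\end{remark}

Let $U=U_q(gl(p))$ have the generators $\mathsf e_i,\mathsf f_i,
\mathsf k_j^{\pm1}$, with the $\mathsf k_j$ group-like and the coproduct
$$
\mathsf e_i\mapsto\mathsf e_i\ot1+\mathsf k_i\mathsf k_{i+1}^{-1}\ot
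\mathsf e_i,\qquad
\mathsf f_i\mapsto\mathsf f_i\ot\mathsf k_i^{-1}\mathsf k_{i+1}
+1\ot\mathsf f_i .
$$
We refer to \cite{J} for standard facts on $U$ and its subalgebras
$U^\pm$, $U^{\ge0}$. A weight is a tuple of eigenvalues of the
$\mathsf k_j$. Let $\mathcal C$ be the semisimple braided category of
finite dimensional $U$-modules with weights in $q^{\Z^p}$. Its simple
objects are denoted $\sV_\gamma$, $\gamma_1\ge\dots\ge\gamma_p$, and
$\sV$ is the vector module. We put $\rho=(0,-1,\dots,1-p)$ and write
$\varepsilon_i$ for the standard basis of $\Z^p$.

By the main theorem of \cite{H2} there is a monoidal linear functor $F$
from $\mathcal C$ to vector spaces which takes $\sV$ to $V$ and the
braiding of $\sV\ot\sV$ to $R$. We extend it to infinite direct sums.
Since $\dim F$ is a character of the representation ring,
$\dim F(\sV_\gamma)$ is the Schur function $s_\gamma(\xi)$.

Let $\sL$ and $\sA$ be the RE algebra and the quantum orbit of the
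standard symmetry on $\sV$. They are $U$-module algebras. Their
generators and relations are written in terms of the braiding and the
duality of $\mathcal C$. This includes the $\sigma_k$, which come from
morphisms $\det\to\det\ot\,\sL$, where $\det$ is the image of
$P_-^{(p)}$. Hence
\begin{equation}
F(\sL)=\mathcal L(R),\qquad F(\sA)=A .
\end{equation}
We will use the quantum Kostant theorem \cite{AY}: $\sL$ has the same
graded character as the polynomial algebra on $gl(p)$, its invariants
form a polynomial algebra with generators of degrees $1,\dots,p$, and
$\sL$ is a free graded module over them.

Finally, let $Z$ be the Galois object of $F$ (cf. \cite{U}). It is the
$U$-module defined by $\Hom_U(Y,Z)=F(Y^*)$, $Y\in\mathcal C$, and the
tensor structure of $F$ makes it a $U$-module algebra. We have
\begin{equation}
F(X)=(Z\ot X)^U,\qquad Z\ot F(X)\cong Z\ot X. \label{galois}
\end{equation}
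Under the first identification, the tensor structure sends
$(\sum z\ot x)\ot(\sum z'\ot y)$ to $\sum z'z\ot x\ot y$. The second map
is given by multiplication and is linear over $Z$ and $U$. It is
bijective because $\Hom_U(Y,-)$ turns it into
$F(X)\ot F(Y^*)\to F(X\ot Y^*)$.

\section{Basic and derived line bundles}

Choose $\kappa\in(\C^\times)^p$ with $\mu_i=\kappa_i^2q^{2\rho_i}$. A
module over an algebra containing $U^{\ge0}$ is called {\em admissible}
if it is a sum of weight spaces with weights in $\kappa q^{\Z^p}$ and
$U^+$ acts on it locally finitely. For $\la\in\Z^p$ let $\C_\la$ be the
one-dimensional $U^{\ge0}$-module of weight $\kappa q^\la$, and let
$M_\la$ be the induced Verma module.

The central character of a module of highest weight $\nu$ determines the
multiset $\{\nu_i^2q^{2\rho_i}\}$. As $\mu$ is generic, the $M_\la$ have
different central characters. So they are simple, every admissible
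$U$-module is a direct sum of them, and for $X\in\mathcal C$
\begin{equation}
X\ot M_\la\cong\bigoplus_\nu X[\nu]\ot M_{\la+\nu}, \label{fusion}
\end{equation}
where $X[\nu]$ is the space of weight $q^\nu$.

The squared braiding on $\sV\ot M_\la$ satisfies the RE. It therefore
defines a $U$-linear action $\sL\ot M_\la\to M_\la$. Its eigenvalue on
$M_{\la+\varepsilon_i}$ is $\mu_iq^{2\la_i}$. These $p$ numbers are
distinct, so by (\ref{CH}) the $\sigma_k$ act as their elementary
symmetric functions. In particular, $\sA$ acts on $M_0$.

On $V^{\ot k}\ot A$ consider the commuting endomorphisms $J_1=L_1$,
$J_{j+1}=R_jJ_jR_j$. For a word ${\bf i}=(i_1,\dots,i_k)$ in the letters
$1,\dots,p$ put
\begin{equation}
P_{\bf i}=\prod_{j=1}^k\ \prod_{l\ne i_j}
\frac{J_j-\mu_{l,j}}{\mu_{i_j,j}-\mu_{l,j}},\qquad
\mu_{l,j}=\mu_l\,q^{2\#\{a<j\,:\ i_a=l\}}. \label{proj}
\end{equation}
For $k=1$ these are the basic projectors of \cite{GS1}. The same formulas
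make sense on $\sV^{\ot k}\ot\sA$ and on $\sV^{\ot k}\ot M_0$. In the
last case $J_j$ is the squared braiding of the $j$-th factor with
everything to its right. Applying (\ref{fusion}) $k$ times, we split
$\sV^{\ot k}\ot M_0$ into Verma modules indexed by words. On the summand
$\bf i$ the operator $J_j$ equals $\mu_{i_j,j}$, and $P_{\bf i}$ is the
projector onto this summand.

\begin{proposition}\label{faithful}
For $X\in\mathcal C$ the map $(X\ot\sA)^U\to\Hom_U(M_0,X\ot M_0)$ is
bijective. In particular, $\sA$ acts on $M_0$ faithfully.
\end{proposition}

\Proof The values of the $\sigma_k$ on Verma modules show that they are
algebraically independent. By comparison of degrees they generate
$\sL^U$. The quantum Kostant theorem now shows that $(X\ot\sL)^U$ is free
over $\sL^U$ of the classical rank $\dim X[0]$. So both spaces have
dimension $\dim X[0]$, and it suffices to prove surjectivity. Any simple
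$X$ with $X[0]\ne0$ occurs in the tensor product of some $\sV^{\ot k}$
with its dual. Thus it is enough to show that the $R_j$ and $J_j$
generate $\End_U(\sV^{\ot k}\ot M_0)$.

This algebra is a product of matrix algebras, one for each set of
rearrangements of a word, and the $P_{\bf i}$ are its diagonal matrix
units. Suppose $i_j\ne i_{j+1}$, and let ${\bf i}'$ be the word with
these two letters exchanged. Since $R_j$ commutes with $J_l$ for
$l\ne j,j+1$, it maps the summand $\bf i$ into the sum of the summands
$\bf i$ and ${\bf i}'$. If $P_{{\bf i}'}R_jP_{\bf i}$ vanished, $R_j$
would act on the summand $\bf i$ as $q$ or $-q^{-1}$. Then
$J_{j+1}=R_jJ_jR_j$ would give $\mu_{i_{j+1}}/\mu_{i_j}\in q^{2\Z}$,
which is excluded. Hence we obtain all the matrix units. \qed

Let $W=Z\#U$ be the smash product and $\mathcal O$ the category of
admissible left $W$-modules.

\begin{proposition}\label{equiv}
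The functor $\Hom_{\mathcal O}(Z\ot M_0,-)$ is an equivalence between
$\mathcal O$ and the category of all right $A$-modules. The image $E_\la$
of $Z\ot M_\la$ is finitely generated and projective. If each letter $l$
occurs $\la_l$ times in $\bf i$, then
$E_\la\cong P_{\bf i}(V^{\ot k}\ot A)$.
\end{proposition}

\Proof By semisimplicity the $Z\ot M_\la$ are finitely generated
projective objects which together generate $\mathcal O$. By
(\ref{fusion}) and (\ref{galois}) each of them is a summand of some
$Z\ot X\ot M_0\cong F(X)\ot(Z\ot M_0)$. So $Z\ot M_0$ alone is a
generator. Its endomorphism ring is
$$
\Hom_U(M_0,Z\ot M_0)=(Z\ot\sA)^U=A
$$
by Proposition \ref{faithful}. Here $\sum z\ot a$ acts by
$z_0\ot m\mapsto\sum z_0z\ot am$, so composition agrees with the product
of $F(\sA)$. This gives the equivalence. In the same way the image of
$Z\ot\sV^{\ot k}\ot M_0$ is $F(\sV^{\ot k}\ot\sA)=V^{\ot k}\ot A$,
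compatibly with the $R_j$ and $J_j$. \qed

We call the modules $E_\la$, $\la\in\Z^p$, the {\em quantum line
bundles}. Note that $E_0=A$.

\begin{remark}{\rm
Replacing $M_0$ by $M_\la$ shows that $\End_A E_\la$ is the orbit $A'$
with the eigenvalues $\mu_iq^{2\la_i}$. So $E_\la$ is an invertible
$A'$-$A$-bimodule, and composition gives
$E'_\nu\ot_{A'}E_\la\cong E_{\la+\nu}$ for the line bundles $E'_\nu$ over
$A'$. This is the meaning of the product in (\ref{answer}).

The higher CH identities discussed in \cite{GS1,GS2} can also be read
off. The image of $P_+=P_+^{(k)}$ is the sum of the $E_\la$ with
$\la_i\ge0$, $\sum\la_i=k$. Since $P_+J_jP_+=q^{2j-2}P_+L_1P_+$, summing
over $j$ shows that $P_+L_1P_+$ acts on $E_\la$ as the number
$\sum_i\mu_i(1-q^{2\la_i})/(1-q^{2k})$.}
\end{remark}

\section{Line bundles over the quantum flag variety}

Let $W_0=Z\#U^{\ge0}$ and let $\cF$ be the category of admissible
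$W_0$-modules. It plays the role of the category of quasicoherent sheaves
on the flag variety, with the line bundles $O_\la=Z\ot\C_\la$. We write
$\D$ for unbounded derived categories, and $\D^{\ge a}$, $\D^{[a,b]}$ for
the complexes with cohomology in the indicated degrees. Put
$N=p(p-1)/2$.

Admissible $U^{\ge0}$-modules are the $\Z^p$-graded torsion modules over
$U^+$, which is a noetherian connected graded algebra of global dimension
$N$. Hence, for any complex $Y$ of such modules, $\RHom(\C_\la,Y)$ is a
weight component of $\Hom_{U^+}(P_\bullet,Y)$, where $P_\bullet$ is the
minimal free resolution of the trivial module. So $\C_\la$ is compact and
${\rm Ext}^j(\C_\la,-)=0$ for $j>N$. If all these components are acyclic,
then so is $\varinjlim_m\RHom_{U^+}(U^+/U^+_{\ge m},Y)=Y$. Thus the
$\C_\la$ generate the derived category. The exact functor $Z\ot-$ is left
adjoint to the forgetful functor. Therefore the $O_\la$ are compact
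generators of $\D(\cF)$, and ${\rm Ext}^j(O_\la,-)=0$ for $j>N$.

We say that a Grothendieck category $\mathcal A$ has {\em width} $\le c$
if $\D(\mathcal A)$ is generated by compact objects lying in
$\mathcal A$, and every object of $\mathcal A$ is a finite iterated
extension of direct sums of compact objects of $\D^{[-c,c]}$.

\begin{proposition}\label{flag}
\begin{enumerate}
\item[{\bf i)}] The $O_\la$, $\la\in\Pi$, suitably ordered, form a full
exceptional collection in $\D(\cF)$.
\item[{\bf ii)}] The map $x^\la\mapsto[O_\la]$, $\la\in\Z^p$, identifies
$\cS$ with the Grothendieck group of compact objects of $\D(\cF)$.
\item[{\bf iii)}] The category $\cF$ has width $\le p!(N+1)$.
\end{enumerate}
\end{proposition}

\Proof By adjunction, ${\rm Ext}^\bullet(O_\la,O_\nu)$ is the component
of weight $q^\eta$, $\eta=\la-\nu$, in $H^\bullet(U^+,Z)$. The
corresponding component of $H^\bullet(U^+,\sV_\gamma)$ is the Ext group
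from the Verma module of highest weight $q^\eta$ to $\sV_\gamma$. By
comparison of central characters it vanishes unless $\eta+\rho$ is a
permutation of $\gamma+\rho$.

For $\eta=0$ this leaves only $Z^U=\C$, and the higher cohomology of the
trivial module has non-trivial weights. So $O_\la$ is exceptional. Now
let $\la,\nu\in\Pi$, and suppose that $\la_i<\nu_i$ at the last place
where they differ. Then $j=i-\eta_i$ satisfies $i<j\le p$, and
$\eta+\rho$ has equal entries at the places $i$ and $j$. Hence
$\RHom(O_\la,O_\nu)=0$, and the collection is exceptional.

To prove fullness we use Koszul complexes, as in \cite{Be}. Let
$\mathcal T$ consist of the complexes $Y$ of admissible
$U^{\ge0}$-modules for which $Z\ot Y$ lies in the triangulated hull of
the collection. By (\ref{galois}), $\mathcal T$ is stable under $X\ot-$
for $X\in\mathcal C$. Let $v_1,\dots,v_p$ be the weight basis of $\sV$.
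Let $\Lambda_i=\bigoplus_j\Lambda_i^j$ be the quotient of the
skewsymmetric algebra of $\sV$ by the $U^{\ge0}$-stable ideal
$(v_1,\dots,v_{i-1})$. Right multiplication by $v_i$ gives exact
sequences of $U^{\ge0}$-modules
\begin{equation}
0\to\Lambda_{i+1}^{j-1}\ot\C_{\la+\varepsilon_i}\to
\Lambda_i^j\ot\C_\la\to\Lambda_{i+1}^j\ot\C_\la\to0. \label{ses}
\end{equation}
With $r=p-i+1$ they splice into the exact complex
\begin{equation}
0\to\C_{\la+r\varepsilon_i}\to\Lambda_i^1\ot
\C_{\la+(r-1)\varepsilon_i}\to\dots\to\Lambda_i^r\ot\C_\la\to0,
\label{koszul}
\end{equation}
whose last term is
$\det\ot\,\C_{\la-\varepsilon_1-\dots-\varepsilon_{i-1}}$.

Put $\Pi_i=\{\la\in\Z^p:\ 0\le\la_l\le p-l\text{ for }l\ge i\}$. We show
by induction that $\C_\la\in\mathcal T$ for $\la\in\Pi_i$, the case $i=1$
being trivial. Assume this for $i$. Call an integer $a$ {\em reached} if
$\C_\la\in\mathcal T$ for all $\la\in\Pi_{i+1}$ with $\la_i=a$. The
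values $0,\dots,r-1$ are reached. If $a$ is reached, then
$\Lambda_i^j\ot\C_\la\in\mathcal T$ for the same $\la$. Indeed,
$\Lambda_1^j\in\mathcal C$, and we can apply (\ref{ses}) with the indices
$1,\dots,i-1$ because the first $i-1$ entries of $\la$ are unrestricted.
Now (\ref{koszul}) shows that if $r$ consecutive values are reached, so
are the next and the previous one. This completes the induction. For
$i=p+1$ we get all the generators $O_\la$, which proves i).

The object $Z\ot\Lambda_1^k\ot\C_\la$ is a sum of $d_k$ copies of $O_\la$
by (\ref{galois}). It also has a filtration with one quotient
$O_{\la+\nu}$ for each monomial $x^\nu$ of $e_k(x)$. So the map in ii) is
well defined. By i) it takes a basis to a basis.

Finally, number the collection $O^1,\dots,O^m$, $m=p!$, so that
$\RHom(O^a,O^b)=0$ for $a>b$. Given $Y\in\cF$, put $Y_m=Y$ and let
$Y_{a-1}$ be the cone of $\RHom(O^a,Y_a)\ot O^a\to Y_a$. Then $Y_0$ is
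orthogonal to the collection, so $Y_0=0$. If $Y_a\in\D^{[-s,s]}$, then
$\RHom(O^a,Y_a)\ot O^a$ and $Y_{a-1}$ lie in $\D^{[-s-1,s+N]}$. This
proves iii). \qed

\section{K-theory of quantum orbits}

By $K$ we mean the non-connective K-theory spectrum of a ring, of a dg
category, or of the compact objects of a derived category. We use its
additivity, its localization sequence and its compatibility with filtered
colimits \cite{Sch}.

\begin{theorem}\label{main}
Let $R$ be any even Hecke symmetry of rank $p$ and let $\mu$ be generic.
Then $x^\la\mapsto[E_\la]$, $\la\in\Z^p$, is an isomorphism
$\cS\to K_0(A_\mu)$, and
$$
K_j(A_\mu)\cong\cS\ot K_j(\C)\qquad\text{for all }j\in\Z.
$$
In particular, the $p!$ line bundles $E_\la$, $\la\in\Pi$, form a basis
of $K_0(A_\mu)$.
\end{theorem}

\begin{remark}{\rm
In terms of modules, for every finitely generated projective module $P$
there are finite sums of line bundles $E'$, $E''$ with
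$P\oplus E'\cong E''$. Two sums of line bundles are stably isomorphic iff
the corresponding polynomials are equal in $\cS$. In the quasiclassical
case we recover (\ref{classical}).}
\end{remark}

\Proof We filter $W$ by $W_m=U^-_{\le m}W_0$, where the $\mathsf f_i$
have degree one. The commutators of $\mathsf f_i$ with $Z$ and with $U^+$
lie in $W_0$. So this is an algebra filtration, and in the graded algebra
$\bar W=U^-\ot W_0$ the factor $U^-$ commutes with $Z$ and $U^+$. Let
$\tilde W=\bigoplus W_mt^m$ be the Rees algebra. Denote by $\bar\cG$ and
$\tilde\cG$ the categories of $\Z$-graded admissible modules over
$\bar W$ and $\tilde W$. Let $i_*:\bar\cG\to\tilde\cG$ be the functor
which makes $t$ act by zero.

Both algebras are free right $W_0$-modules, so induction from $W_0$ is
exact. For a graded object $Y$ of $\cF$ there is a functorial exact
sequence
\begin{equation}
0\to\tilde W\ot_{W_0}Y(-1)\stackrel t\to\tilde W\ot_{W_0}Y\to
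i_*(\bar W\ot_{W_0}Y)\to0. \label{rees}
\end{equation}
Let $\tilde O_{\la,m}$ and $\bar O_{\la,m}$ be induced from $O_\la$
placed in degree $m$, for $\la\in\Pi$, $m\in\Z$. By adjunction and
Proposition \ref{flag} they are compact generators of $\D(\tilde\cG)$ and
$\D(\bar\cG)$ respectively. In either category the complex of morphisms
from the object $(\la,m)$ to the object $(\nu,m')$ vanishes for $m<m'$
and equals $\RHom(O_\la,O_\nu)$ for $m=m'$. So both families are
exceptional, and
\begin{equation}
K(\D(\tilde\cG))\simeq\bigoplus_{\Pi\times\Z}K(\C)\simeq
K(\D(\bar\cG)). \label{graded}
\end{equation}

The exact functor $Y\mapsto Y/(t-1)Y$ from $\tilde\cG$ to $\mathcal O$
has the exact right adjoint $M\mapsto M[t^{\pm1}]$, with invertible
counit. Hence $\D(\tilde\cG)\to\D(\mathcal O)$ is a localization. Its
kernel consists of the complexes with $t$-torsion cohomology. By
(\ref{rees}) the objects $i_*\bar O_{\la,m}$ are compact and $t$ is
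invertible on any complex right orthogonal to them. So they generate the
kernel. Let $\fb$ be the dg category formed by these objects. By
Proposition \ref{equiv} we get a cofibre sequence
\begin{equation}
K(\fb)\to K(\D(\tilde\cG))\to K(A). \label{loc}
\end{equation}

Let $\fa$ be the dg category formed by the $\bar O_{\la,m}$. We claim
that $i_*:K(\fa)\to K(\fb)$ is an equivalence. Let us verify the
hypotheses of Proposition \ref{devissage} of the Appendix.

First, $\bar\cG$ has width $\le p!(N+1)+N$. The algebra $U^-$ has a
graded bimodule resolution $U^-\ot T_\bullet\ot U^-$ of length $N$ with
finite dimensional $T_j$. For $Y\in\bar\cG$ it gives a resolution
$U^-\ot T_\bullet\ot Y\to Y$. This is a resolution in $\bar\cG$ if $Z$
and $U^+$ act on the last factor and the $\mathsf k_j$ act diagonally,
since $Z$ and $U^+$ commute with $U^-$. Its terms are induced from graded
objects of $\cF$. To each homogeneous component of these objects we apply
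the construction in the proof of Proposition \ref{flag} iii).

Second, let $i^!$ be the right adjoint of $i_*$ on derived categories.
Then $Y\ot_\fa\fb$, regarded as an $\fa$-module, is $i^!i_*Y$. Passing to
right adjoints in (\ref{rees}), we obtain a triangle
$i^!i_*Y\to Y\to Y(1)$ of complexes of graded objects of $\cF$. The unit
$Y\to i^!i_*Y$ is a section of the first arrow. So the underlying complex
of the cone of the unit is $Y(1)[-1]$, which lies in $\D^{\ge1}$ for
$Y\in\D^{\ge0}$.

Third, these two arguments and those of Section 4 apply without change
after any extension of the ground field. The morphism complexes of $\fa$
and $\fb$ commute with such an extension, being computed by the finite
resolution $P_\bullet$. This proves the claim.

By (\ref{graded}) and (\ref{rees}), the first arrow of (\ref{loc}) is now
the endomorphism of $\bigoplus_{\Pi\times\Z}K(\C)$ given by
$(\la,m)\mapsto(\la,m)-(\la,m+1)$. Its cofibre is $\bigoplus_\Pi K(\C)$.
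Thus the functor $W\ot_{W_0}-$ induces an equivalence
$K(\D(\cF))\simeq K(A)$. It takes $O_\la$ to $Z\ot M_\la$, that is, to
$E_\la$. Proposition \ref{flag} ii) finishes the proof. \qed

\section{Ranks of quantum vector bundles}

Let $\Xi$ be the set of distinct rearrangements $y$ of
$(\xi_1,\dots,\xi_p)$. The characters of $\cS$ are the maps
$f\mapsto f(y)$, $y\in\Xi$. We call $f$ {\em totally positive} if
$f(y)>0$ for all $y\in\Xi$.

Fix a countable field $k_0\subset\C$ over which $q$, $R$ and $F$ are
defined. We call $\mu$ {\em very general} if $\mu_1,\dots,\mu_p$ are
algebraically independent over $k_0$. This excludes only countably many
hypersurfaces.

\begin{theorem}\label{positive}
Let $\mu$ be very general. The class of any non-zero finitely generated
projective $A_\mu$-module is totally positive. Conversely, any totally
positive element of $\cS$ has a positive multiple which is the class of a
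direct sum of line bundles.
\end{theorem}

\Proof We begin with the converse. Let $\cS_+\subset\cS\ot\Q$ be the
semiring generated by $\Q_{\ge0}$ and the $x_i$. Since $\sum x_i=n$, it
contains $n-x_i$. Hence it is archimedean: for each $g$ it contains $m-g$
for some integer $m$. By the Krivine-Kadison-Dubois theorem (see
\cite[Chapter 5]{Ma}), such a semiring contains every element which is
positive at all real characters non-negative on the semiring. It remains
to clear denominators.

Now let $P\ne0$ be finitely generated and projective. We will count its
dimension in finite dimensional representations of nearby orbits. By
Theorem \ref{main}, $P\oplus E'\cong E''$, where $E'$ and $E''$ are the
images of block diagonal matrices $\pi'$ and $\pi''$ with blocks
(\ref{proj}). Let $f\in\Z[x]$ be the corresponding difference of sums of
monomials, so that $[P]=f$. There are matrices $a,b$ over $A$ with
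$$
ba=\pi',\qquad a=\pi''a\pi',\qquad b=\pi'b\pi'',
$$
and $\pi=\pi''-ab$ is a non-zero idempotent.

\medskip
{\em Step 1. Specialization.} These matrices and identities are defined
over a finitely generated $k_0$-subalgebra $T\subset\C$. We take it to
contain the $\kappa_i^{\pm1}$ and the inverses of the denominators in
(\ref{proj}). The $\kappa_i$ are algebraically independent. So there is a
non-zero polynomial $h$ such that any assignment
$\kappa\mapsto\kappa'\in\C^p$ with $h(\kappa')\ne0$ extends to a
$k_0$-homomorphism $T\to\C$.

Call $\eta\in\Z^p$ {\em allowed} if $h(q^{\eta-\rho})\ne0$ and all the
$|\eta_i-\eta_j|$, $i\ne j$, exceed a large constant. Specialize $T$ at
$\kappa'=q^{\eta-\rho}$, so that $\mu_i$ becomes $q^{2\eta_i}$. Let
$\gamma+\rho$ be the decreasing rearrangement of $\eta$. The algebra
$\sL$ acts on $\sV_\gamma$ through the squared braiding, with
$\sigma_k=e_k(q^{2\eta})$. Hence the specialized orbit acts on
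$F(\sV_\gamma)$.

Since the gaps are large, $\sV^{\ot k}\ot\sV_\gamma$ splits into simple
summands indexed by words, for all $k$ which occur in $\pi'$ and $\pi''$.
The projector of $E_\la$ picks out a summand $\sV_{\gamma'}$, where
$\gamma'+\rho$ is the decreasing rearrangement of $\eta+\la$. Its rank on
$V^{\ot k}\ot F(\sV_\gamma)$ is therefore $s_{\gamma'}(\xi)$. Put
$\Delta(x)=\prod_{i<j}(x_i-x_j)$ and
$$
d(\eta)=\Big(\sum_{w\in S_p}w\,\frac{x^\eta f(x)}{\Delta(x)}\Big)
\Big|_{x=\xi},
$$
the sum being a Laurent polynomial. By Weyl's formula and $\prod\xi_i=1$,
the rank of $\pi$ in this representation is
\begin{equation}
\sgn\Delta(\eta)\cdot d(\eta)\ge0\qquad\text{for all allowed }\eta.
\label{sign}
\end{equation}

{\em Step 2. The function $d$ is not identically zero.} Write a non-zero
entry of $\pi$ as $\sum_sF(\phi_s)(u_s)$. Here the $u_s$ run over
$k_0$-bases of the spaces $F(X)$, for simple $X\in\mathcal C$, and
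$\phi_s:X\to\sA$ are $U$-linear maps. Some $\phi_s$ is non-zero. By
Proposition \ref{faithful}, an element of its image has a non-zero matrix
coefficient in the PBW basis of $M_0$. Enlarge $T$ so that the $\phi_s$
and this element are defined over $T$ and this coefficient is invertible
in $T$.

Take an allowed decreasing $\eta$. Then $M_0$ specializes to the Verma
module of highest weight $q^\gamma$. If the gaps are large, this Verma
module agrees with $\sV_\gamma$ in the two weight spaces concerned. So
the specialization of $\phi_s$ gives a non-zero map
$X\to\sV_\gamma\ot\sV_\gamma^*$. Since
$$
\End F(\sV_\gamma)=\bigoplus_XF(X)\ot
\Hom_U(X,\sV_\gamma\ot\sV_\gamma^*),
$$
our entry acts non-trivially on $F(\sV_\gamma)$. Thus $d(\eta)\ne0$.

\medskip
{\em Step 3. Asymptotics.} For $y\in\Xi$ write
$\Delta=\Delta_y\Delta'_y$, where $\Delta_y$ is the product of the
factors $x_i-x_j$ with $y_i=y_j$. Group the terms of $d(\eta)$ according
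to the rearrangement $y$ of $\xi$. The contribution of $y$ is
$1/\Delta'_y(y)$ times the value at $y$ of the alternation of $x^\eta f$
over the stabilizer of $y$, divided by $\Delta_y$. This value is a
positive constant times $\Delta_y(\partial/\partial x)(x^\eta f)$ at $y$.
Hence
\begin{equation}
d(\eta)=\sum_{y\in\Xi}h_y(\eta)\,y^\eta,\qquad
h_y=c_yf(y)\Delta_y+(\text{terms of degree}<\deg\Delta_y),
\label{asympt}
\end{equation}
where the $h_y$ are real polynomials and $c_y$ has the sign of
$\Delta'_y(y)$. If $h_y\ne0$, let $h_y^{\rm top}$ be its highest non-zero
homogeneous part.

Let $\theta\in\mathbb R^p$ have distinct coordinates. A non-zero
polynomial cannot vanish on a large enough grid, and $q$ is not a root of
unity. So there are allowed points $\eta=m\theta+O(1)$, $m\to\infty$.
From (\ref{sign}) we get
\begin{equation}
\Delta(\theta)\,h_y^{\rm top}(\theta)\ge0 \label{top}
\end{equation}
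whenever $y$ is the only point maximizing $\sum\theta_i\log y_i$ among
the points of $\Xi$ with $h_y\ne0$.

Suppose that $h_y\ne0$. By the rearrangement inequality, (\ref{top})
holds on the open cone
$$
C_y=\{\theta:\ \theta_i>\theta_j\text{ whenever }y_i>y_j\}.
$$
On this cone $\Delta'_y$ has the sign of $c_y$, so
$c_y\Delta_yh_y^{\rm top}\ge0$ there. Each linear factor of $\Delta_y$
changes sign inside $C_y$. Therefore $h_y^{\rm top}$ is divisible by
$\Delta_y$. By (\ref{asympt}) it equals $c_yf(y)\Delta_y$, and $f(y)>0$.

It remains to show that all the $h_y$ are non-zero. By Step 2 one of them
is. Call $y$ and $y'$ adjacent if they differ by the exchange of two
entries $y_i>y_j$ with no entry of $y$ strictly between them. This
relation connects $\Xi$. So it suffices to exclude $h_y=0$, $h_{y'}\ne0$
for adjacent points.

Choose $\theta^0$ in the closures of both $C_y$ and $C_{y'}$, such that
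$\theta^0_i=\theta^0_j$ is the only equality between its coordinates. At
$\theta^0$ the maximum over $\Xi$ is attained exactly at $y$ and $y'$. As
$h_y=0$, inequality (\ref{top}) for $y'$ holds in a whole neighbourhood
of $\theta^0$. But $\Delta$ changes sign there, while
$h_{y'}^{\rm top}=c_{y'}f(y')\Delta_{y'}$ does not vanish at $\theta^0$.
This contradiction proves the theorem. \qed

By a {\em rank function} we mean an additive function from isomorphism
classes of finitely generated projective modules to $\mathbb R_{\ge0}$
which equals $1$ on $A$.

\begin{corollary}
Let $\mu$ be very general.
\begin{enumerate}
\item[{\bf i)}] The rank functions form a simplex with the vertices
$P\mapsto[P](y)$, $y\in\Xi$. The rank function is unique iff
$P_-(t)=(1+t)^p$.
\item[{\bf ii)}] All the line bundles are indecomposable. In particular,
$A_\mu$ has no idempotents except $0$ and $1$.
\item[{\bf iii)}] The numbers $p$ and $|\Xi|$ and the splitting field of
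$P_-(t)$ are Morita invariants of $A_\mu$.
\end{enumerate}
\end{corollary}

\Proof By the theorem, an additive map $\cS\to\mathbb R$ is non-negative
on modules iff it is non-negative on totally positive elements. If it
also equals $1$ at $1$, its value at $f$ is at most $\max|f(y)|$ in
absolute value. So it factors through the surjection
$\cS\ot\mathbb R\to\mathbb R^\Xi$ and is a convex combination of the
coordinates. This is i).

If $P$ is a non-zero proper summand of $E_\la$, then $g=x^{-\la}[P]$
satisfies $0<g(y)<1$ for all $y\in\Xi$. But $\prod_yg(y)$ is an integer,
because $\Xi$ is a Galois stable set of tuples of algebraic integers.
This proves ii).

A Morita equivalence preserves $K_0$, which has rank $p!$, together with
the classes of modules. Hence it preserves the set of maps
$f\mapsto f(y)$ up to positive factors. The ratios of the values of any
one of them generate $\Q(\xi_1,\dots,\xi_p)$. \qed

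\begin{remark}{\rm
Consider the quantum spheres, for which $P_-(t)=1+nt+t^2$. For $n=2$ we
get $K_0=\Z[x]/(x-1)^2$, that is, the usual rank and degree. For $n=3$ we
get the ring of integers of $\Q(\sqrt5)$. The basic line bundle $E_{(1,0)}$
has the two extremal ranks $(3\pm\sqrt5)/2$, and the indecomposable
module $E_{(k,0)}$ needs at least $((3+\sqrt5)/2)^k$ generators.}
\end{remark}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove the d\'evissage used in Section 5. Under coherence
hypotheses, statements of this kind are due to Burklund and Levy
\cite{BL} and to Efimov \cite{E}. The gluing in Step 2 below is that of
Land and Tamme \cite{LT}, and the tower in Step 4 follows Efimov's tower
of deformed tensor algebras. Since we have a bound on the width in place
of coherence, we give the whole argument.

Let $\mathcal A$ be a Grothendieck category of width $\le c$, linear over
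a field $k$. Let $\fa$ be the dg category formed by a set of compact
generators lying in $\mathcal A$, so that $\D(\fa)=\D(\mathcal A)$.
Modules are right modules, and tensor and fibre products are derived.

An $\fa$-bimodule $M$ has {\em level} $\ge\ell$ if
$Y\ot_\fa M\in\D^{\ge\ell}$ for all $Y\in\D^{\ge0}$. An $\fa$-{\em ring}
is a dg category $\fb$ with a dg functor $\fa\to\fb$ which is the
identity on objects. The level of a morphism $g:\fb\to\fb'$ of
$\fa$-rings is that of its cone $\fb'/\fb$. We call $\fb$ {\em good} if
$\fa\to\fb$ has level $\ge1$. The cohomology of a $\fb$-module means that
of the underlying object of $\D(\mathcal A)$. Let $C(g)$ be the cofibre
of $K(\fb)\to K(\fb')$.

\begin{proposition}\label{devissage}
If $\fb$ is good, then $\pi_jC(\fa\to\fb)=0$ for $j>2c$. If the
hypotheses remain valid, with the same $c$, after extension of scalars to
every field $k(t_1,\dots,t_r)$, then $K(\fa)\simeq K(\fb)$.
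\end{proposition}

\Proof Let $\fb$ be good, and let $M$ be a $\fb$-$\fa$-bimodule of level
$\ge\ell$. The normalized bar construction filters $Y\ot_\fb M$ with the
quotients $Y\ot_\fa((\fb/\fa)[1])^{\ot s}\ot_\fa M$, $s\ge0$. Hence for
any $\fb$-module $Y$
\begin{equation}
Y\in\D^{\ge m}\quad\Longrightarrow\quad Y\ot_\fb M\in\D^{\ge m+\ell}.
\label{bar}
\end{equation}
Let $\cE[a,b]$ be the class of finite iterated extensions of the modules
$X\ot_\fa\fb$ with $X\in\D^{[a,b]}$ compact. It lies in $\D^{\ge a}$, and
there are no non-zero morphisms from it to $\D^{\ge b+1}$. Any perfect
$\fb$-module is a summand of a member of some $\cE[a,b]$.

\medskip
{\em Step 1. A morphism from $\cE[a,b]$ to a module $Y\in\D^{\ge m}$
factors through $\cE[m-c,b+c]$.}

We may assume $m\le b$. Let $\mathcal P$ be the class of modules such
that every morphism to them from a perfect module factors through
$\cE[m-c,b+c]$. It is closed under direct sums and filtered colimits. It
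is also closed under extensions. Indeed, let $Y_1\to Y_2\to Y_3$ be a
triangle with $Y_1,Y_3\in\mathcal P$, and let $X\to Y_2$ have perfect
source. Factor $X\to Y_3$ through $X_3\in\cE[m-c,b+c]$, and let $X'$ be
the fibre of $X\to X_3$. Factor the induced map $X'\to Y_1$ through
$X_1\in\cE[m-c,b+c]$. Then $X\to Y_2$ factors through the pushout of $X$
and $X_1$ under $X'$, which is an extension of $X_3$ by $X_1$. By the
definition of width, $\mathcal P$ therefore contains $B[-i]\ot_\fa\fb$
for all $B\in\mathcal A$ and $m\le i\le b$.

If $Y\in\D^{\ge i}$, the map $H^i(Y)[-i]\ot_\fa\fb\to Y$ is an
isomorphism on $H^i$, because $\fb$ is good. Its cone lies in
$\D^{\ge i}$, and the map from $Y$ to the cone is zero on $H^i$. Iterate
and pass to the colimit. We get a map from $Y$ to a module in
$\D^{\ge i+1}$ whose fibre is in $\mathcal P$. Doing this for
$i=m,\dots,b$ gives a triangle $Y'\to Y\to Y''$ with $Y'\in\mathcal P$
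and $Y''\in\D^{\ge b+1}$. The given morphism lifts to $Y'$, and the claim
follows.

\medskip
{\em Step 2. Gluing.} Let $g:\fb\to\fb'$ be a morphism of good rings of
level $\ge\ell\ge1$. Put $M=\fb'/\fb$ and $\fc=\fb\times_{\fb'}\fb$. The
diagonal $\delta:\fb\to\fc$ has a left inverse, and its cone is $M[-1]$.
So $\delta$ has level $\ge\ell+1$ and $\fc$ is good.

Let $\mathcal X$ be the dg category of triples $(X,Y,\phi)$, where $X,Y$
are perfect $\fb$-modules and $\phi:X\ot_\fb\fb'\to Y\ot_\fb\fb'$.
Consider
$$
G_0=(0,\fb,0),\qquad G_1=(\fb,\fb,{\rm id}),\qquad G_2=(\fb,0,0),
$$
each symbol standing for a family indexed by the objects of $\fa$. There
are triangles $G_0\to G_1\to G_2$, and
\begin{gather*}
\RHom(G_1,G_1)=\fc,\qquad\RHom(G_2,G_0)=\fb'[-1],\\
\RHom(G_1,G_0)=\RHom(G_2,G_1)=M[-1].
\end{gather*}
Let $\mathcal N$ be the thick subcategory generated by $G_1$. It is the
category of perfect $\fc$-modules. The quotient $\mathcal X/\mathcal N$
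is generated by $G_0\cong G_2[-1]$. Let $\fb_1$ be the dg category formed
by these generators. The functor $(X,Y,\phi)\mapsto{\rm cone}\,\phi$
kills $\mathcal N$, so $g$ factors as $\fb\to\fb_1\to\fb'$.

Computing the morphisms from $G_2[-1]$ to $G_0$ in the quotient, we find
that $\fb_1$ is the cone of the composition map
$$
\RHom(G_1,G_0)\ot_\fc\RHom(G_2[-1],G_1)\to\RHom(G_2[-1],G_0).
$$
This gives a triangle of bimodules
\begin{equation}
\fb'\stackrel s\to\fb_1\to M\ot_\fc M. \label{section}
\end{equation}
With a suitable choice of sign, $s$ extends the map $\fb\to\fb_1$ and is
a section of $\fb_1\to\fb'$. By (\ref{bar}) the last term has level
$\ge2\ell$. So $\fb_1$ is good, and $\fb_1\to\fb'$ has level
$\ge2\ell-1\ge\ell$.

By additivity, the functors $X\mapsto(0,X,0)$ and
$X\mapsto(X,X,{\rm id})$ identify $K(\mathcal X)$ with
$K(\fb)\oplus K(\fb)$. The second of them factors through $\delta$.
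Dividing the localization sequence
$K(\fc)\to K(\mathcal X)\to K(\fb_1)$ by the second summand, we obtain
\begin{equation}
C(\fb\to\fb_1)\simeq\Sigma\,C(\delta). \label{shift}
\end{equation}

{\em Step 3. If $\ell>2c$, then $K_0(\delta)$ is surjective.}

Take $(X,Y,\phi)\in\mathcal N$. The map $\phi$ is invertible. After
adding a diagonal triple we may assume $X\in\cE[a,b]$. Then
$Y\ot_\fb\fb'\cong X\ot_\fb\fb'$ lies in $\D^{\ge a}$. The module $Y$ is
bounded below. So the triangle $Y\ot_\fb M[-1]\to Y\to Y\ot_\fb\fb'$ and
(\ref{bar}) give $Y\in\D^{\ge a}$, and then
$Y\ot_\fb M\in\D^{\ge a+\ell}$.

By Step 1 the composite $X\to Y\ot_\fb\fb'\to Y\ot_\fb M$ factors through
some $X_1\in\cE[a+\ell-c,\,b+c]$. Let $X_0$ be the fibre of $X\to X_1$.
The map $X_0\to Y\ot_\fb\fb'$ lifts to $Y$. We obtain a morphism
$(X_0,X_0,{\rm id})\to(X,Y,\phi)$ whose cone has the form
$(X_1,Y_1,\phi_1)$.

Thus, modulo the image of $K_0(\delta)$, we have decreased $b-a$ by
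$\ell-2c\ge1$. After finitely many such steps $a+\ell>b$, and we can take
$X_1=0$. Then the argument above gives $Y_1\in\D^{\ge a'}$ for every
$a'$, so $Y_1=0$.

\medskip
{\em Step 4. For $g$ as in Step 2, $\pi_jC(g)=0$ if $j\ge1$ and
$j+\ell\ge2c+2$.}

We use induction on $j$. By (\ref{shift}),
$\pi_jC(\fb\to\fb_1)=\pi_{j-1}C(\delta)$. For $j=1$ this group is the
cokernel of $K_0(\delta)$, as $\delta$ has a left inverse, and it
vanishes by Step 3. For $j>1$ it vanishes by induction, since $\delta$
has level $\ge\ell+1$.

Now repeat Step 2 for $\fb_1\to\fb'$, and so on. We get a tower
$\fb\to\fb_1\to\fb_2\to\cdots$ of good rings over $\fb'$ with
$\pi_jC(\fb_m\to\fb_{m+1})=0$. By (\ref{section}) each transition map
factors, as a map of bimodules, through a section of $\fb_{m+1}\to\fb'$.
Hence the colimit of the tower is $\fb'$, and $\pi_jC(g)=0$. Taking for
$g$ the map $\fa\to\fb$, with $\ell=1$, we get the first assertion.

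\medskip
{\em Step 5. Lower degrees.} For a field $k'\supset k$ put
$C_j(k')=\pi_jC(\fa\ot k'\to\fb\ot k')$. As in the fundamental theorem of
K-theory, multiplication by the class of $t$ in $K_1(k'(t))$ is a split
injection $C_j(k')\to C_{j+1}(k'(t))$. A left inverse, up to sign, is the
boundary map of the localization sequence for
$k'[t]_{(t)}\subset k'(t)$, followed by the functor which forgets the
action of $t$ on a torsion module. So $C_j(k)$ embeds into
$C_{j+r}(k(t_1,\dots,t_r))$, which vanishes for $j+r>2c$. \qed

\end{document}
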